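# Independent Radiation Variables and an IR-Safe Projection to Born for Any Number of Jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge m\ge2$ we give a closed-form change of variables from massless $n$-particle phase space to an $m$-jet Born phase space times $n-m$ unconstrained null momenta. This extends the variables of Cox and Melia, which treat two jets and need a sector veto. Averaging over the choice of Born particles, with explicit positive weights, gives a projection to Born that has no sector veto and is invariant under any number of exactly soft or collinear emissions. We prove that it moves an event on average by at most a constant times the square root of its $m$-jettiness, and that it is Hölder continuous, with constants independent of $n$. We also prove that no single-valued projection is continuous. For oriented two-jet production in $e^+e^-$ annihilation, the inclusive input is the one-point energy correlator at every order.

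## 1 Introduction

A fixed-order jet cross section for a $1\to n$ process is a sum of integrals over the massless phase spaces

$$
d\Phi_n=(2\pi)^d\delta^{(d)}\Big(P-\sum_ip_i\Big)\prod_{i=1}^n[dp_i],\qquad [dp]=\frac{d^{d-1}\mathbf p}{(2\pi)^{d-1}2p^0},
\tag{1.1}
$$

with infrared (IR) divergences in the soft and collinear limits. We take $d\ge4$ and set $P=(1,\mathbf 0)$. The projection to Born (P2B) method [1] removes the most singular divergences by subtracting from each event the same weight at Born kinematics. For $m$ jets it needs a map from $n$ to $m$ particles that respects every unresolved limit. Monte Carlo (MC) integration at fixed Born kinematics also needs coordinates on the events that lie over a given Born point.

Cox and Melia [2] gave coordinates of this kind for $m=2$ and all $n$. They fix the pair with the largest invariant mass by a boost and a rescaling, and generate the other momenta independently. The Born-like singularities then lie on coordinate hypersurfaces. The condition on the pair is imposed by a veto, and it is not collinear safe (Sec. 2.1).

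For more jets, forward-branching generators [3–5] invert a jet algorithm one emission at a time, so each branching must be the one that the algorithm would undo. He, Liu, Liu and Wang [6] recently gave projections and inverse maps for any number of jets, with one or two emissions and selector functions that choose the pairs to merge. Exactly factorising maps are known for any number of emissions [7], but each is tied to a specified soft or collinear limit. The antenna map [8] is tied to an ordering, and the sectors needed to lift this restriction have been built for up to three emissions [9].

This paper gives one construction for all $m$ and $n$. Its first part is the identity

$$
d\Phi_n(p)=d\Phi_m(k)\prod_{i=m+1}^n[d\ell_i]\;J,\qquad J=\frac{(1+X)^{m-1}}{z^{(d-2)n}}\prod_{a=1}^mc_a^{\,d-3},
\tag{1.2}
$$

in which **each $\ell_i$ ranges over the whole forward light cone**. The physical momenta are obtained from

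$$
\begin{gathered}
X_a=\sum_{i>m}x_a(\ell_i),\qquad X=\max_aX_a,\qquad c_a=1+X-X_a,\\
q_a=c_ak_a\ \ (a\le m),\qquad q_i=\ell_i\ \ (i>m),\\
Q=\sum_{j=1}^nq_j,\qquad z^2=Q^2,\qquad p_j=\Lambda_Q^{-1}q_j .
\end{gathered}
\tag{1.3}
$$

Here $\Lambda_V$ is the product of a pure boost and a rescaling that takes $P$ to $V$. The functions $x_a$ share a null momentum $q$ among the Born legs. With $y_a=q\cdot k_a$ and $y_{ab}=k_a\cdot k_b$, they are

$$
\begin{gathered}
N=y_{12}+\sum_{b\ge3}\frac{\max(y_1y_{2b},\,y_2y_{1b})}{y_b},\qquad x_a=\frac{y_1y_2}{y_aN}\quad(a\ge3),\\
x_1=\frac{y_2-\sum_{a\ge3}x_ay_{2a}}{y_{12}},\qquad x_2=\frac{y_1-\sum_{a\ge3}x_ay_{1a}}{y_{12}} .
\end{gathered}
\tag{1.4}
$$

The inverse map is also explicit.

The second part is the projection. Any ordered set $S$ of $m$ particles, which we call tagged, can play the role of $1,\dots,m$ and so defines a Born point $k_S$. We give weights $w_S\ge0$ with $\sum_Sw_S=1$ in eq. (3.3), and define the projected observable

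$$
\Pi O(p)=\sum_Sw_S(p)\,O(k_S).
\tag{1.5}
$$

To state its properties, write $p_i=E_ie_i$ with $e_i=(1,\mathbf e_i)$, and let $\mu_p=\sum_iE_i\delta_{\mathbf e_i}$ be the energy flow. An observable is a function of $\mu_p$. The energy mover's distance [10] and $m$-jettiness [11] are

$$
D(p,p')=\sup_f\Big|\int f\,d\mu_p-\int f\,d\mu_{p'}\Big|,\qquad \tau_m=\min_{\mathbf b_1,\dots,\mathbf b_m}\sum_iE_i\min_a(1-\mathbf e_i\cdot\mathbf b_a),
\tag{1.6}
$$

where $|f(\mathbf e)-f(\mathbf e')|\le|\mathbf e-\mathbf e'|$ and the $\mathbf b_a$ are unit vectors. By Kantorovich duality, $D$ is the least cost of transporting one flow to the other, so $D\le2$.

We show that $\Pi O$ depends only on $\mu_p$, and that at every point of phase space

$$
\sum_Sw_S\,D(p,k_S)\le240\sqrt{m(2+\ln m)\,\tau_m(p)} .
\tag{1.7}
$$

Moreover, if $|O(p)-O(p')|\le L\,D(p,p')$ for all events, then

$$
|\Pi O(p)-\Pi O(p')|\le C\,L\,D(p,p')^{\alpha},
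\tag{1.8}
$$

where $C$ and $\alpha\in(0,1]$ depend only on $m$. The two events may have any multiplicities. Some averaging is unavoidable here: no single-valued projection is continuous, even for one emission.

Several ingredients are borrowed. Recoil by a boost and a rescaling is used in [2], in RAMBO [12], in multiphoton generators [13] and in the soft mappings reviewed in [7]. The weights are the $k$-means++ seeding probabilities of Arthur and Vassilvitskii [14], applied with the energy weighting of energy correlators [15]. Probabilistic jet definitions appear in [16], and Hölder continuity in $D$ was proposed as a quantitative form of IR safety in [17]. To our knowledge, eqs. (1.2)–(1.4), the projection (1.5) and its bounds are new.

Sec. 2 derives eq. (1.2). Sec. 3 locates the IR limits, defines the weights and proves eq. (1.7). Sec. 4 applies the results to P2B, and Sec. 5 discusses their scope. Appendix A proves eq. (1.8), and Appendix B rules out continuous single-valued projections.

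## 2 Derivation of the measure, and relation to the two-jet variables

For future timelike $V$ with $v=\sqrt{V^2}$, the transformation in eq. (1.3) is

$$
\Lambda_V^{-1}q=\frac1v\left(\frac{V\cdot q}{v},\ \ \mathbf q-\mathbf V\,\frac{q^0+V\cdot q/v}{V^0+v}\right).
\tag{2.1}
$$

We assume that the $k_a$ are non-zero and have distinct directions, which excludes a set of measure zero. The functions $x_a(q)=x_a(q;k)$ have three properties.

**(i)** The vector $x_a(q;k)\,k_a$ is Lorentz covariant, has degree one in $q$, and depends only on the directions of the $k_b$. This follows by counting powers, since $N$ has degree one in each of $k_1,k_2$ and degree zero in $q$ and in the other $k_b$.

**(ii)** The sharing conserves two light-cone components and is non-negative:

$$
\sum_ax_ay_{1a}=y_1,\qquad\sum_ax_ay_{2a}=y_2,\qquad x_a\ge\frac{\prod_{b\ne a}y_b}{\widetilde N},\qquad\widetilde N\equiv N\prod_{b\ge3}y_b .
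\tag{2.2}
$$

The equalities restate the definitions of $x_1$ and $x_2$. The inequality is an equality for $a\ge3$. For $a=1$, use $\sum_{a\ge3}x_ay_{2a}\le y_2(N-y_{12})/N$, which gives $x_1\ge y_2/N$. The case $a=2$ is the same. Since $y_1+y_2>0$ for $q\ne0$, at least one $x_a$ is positive.

**(iii)** The $x_a$ extend continuously to all directions, with $x_a(tk_b)=t\delta_{ab}$. Indeed, at most one $y_b$ vanishes for $q\neq0$, so $\widetilde N$ is continuous and positive. At $q=k_b$ with $b\ge3$ it equals $\prod_{c\ne b}y_c$, so $x_a=\delta_{ab}$ for $a\ge3$, and then $x_1=x_2=0$. At $q=k_1$ or $k_2$ all $x_{a\ge3}$ vanish, and eq. (1.4) gives the claim.

Given an event, tag particles $1,\dots,m$ and define its Born point by

$$
\kappa_a=\sum_{i=1}^nx_a(p_i;p_1,\dots,p_m)\,p_a,\qquad K=\sum_a\kappa_a,\qquad k_a=\Lambda_K^{-1}\kappa_a .
\tag{2.3}
$$

By (ii) and (iii), $\kappa_a$ is $p_a$ times a number that is at least one. Hence $K$ is timelike, and the $k_a$ are null with sum $P$. By (i), $K(\Lambda_Vp)=\Lambda_VK(p)$. We now reach eq. (1.2) by three invertible substitutions.

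*Fixing the frame and scale.* We use a Faddeev–Popov insertion as in [2], but fix $K$ in place of $p_1+p_2$. Let
$$V^*=\Lambda_V^{-1}P=(V^0,-\mathbf V)/v^2 .$$
The map $V\mapsto V^*$ is an involution with Jacobian $v^{-2d}$, and $\Lambda_{V^*}=\Lambda_V^{-1}$.

Insert $1=\int d^dV\,\delta^{(d)}(V-K(p))$ in eq. (1.1) and substitute $p_j=\Lambda_V\hat q_j$. The one-particle measures give $v^{(d-2)n}$. With $\hat Q=\sum_j\hat q_j$, the two delta functions become
$$v^{-2d}\,\delta^{(d)}\big(P-K(\hat q)\big)\,\delta^{(d)}(V^*-\hat Q).$$
Since $v^{-2d}d^dV=d^dV^*$, the integral sets $V^*=\hat Q$ and $v=1/\hat z$, where $\hat z^2=\hat Q^2$. Therefore

$$
d\Phi_n=(2\pi)^d\delta^{(d)}\big(P-K(\hat q)\big)\,\hat z^{-(d-2)n}\prod_{j=1}^n[d\hat q_j],
\tag{2.4}
$$

and the maps $p=\Lambda_{\hat Q}^{-1}\hat q$ and $\hat q=\Lambda_{K(p)}^{-1}p$ are inverse to each other.

*Introducing the Born energies.* In this frame, eq. (2.3) reads $k_a=\hat q_a+\xi_ak_a$, with $\xi_a=\sum_{i>m}x_a(\hat q_i;k)$. By (i), the vector $\xi_ak_a$ does not depend on any tagged energy. At fixed directions and fixed untagged momenta, the change from $\hat q_a^0$ to $k_a^0$ is thus a translation. Using $[dq]\propto E^{d-3}dE\,d\Omega$, we find

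$$
d\Phi_n=d\Phi_m(k)\prod_{i>m}[d\hat q_i]\ \hat z^{-(d-2)n}\prod_a(1-\xi_a)^{d-3},\qquad\max_a\xi_a<1 .
\tag{2.5}
$$

*Removing the constraint.* For $n>m$, set

$$
\hat q_i=\frac{\ell_i}{1+X},\qquad\text{or equivalently}\qquad\ell_i=\frac{\hat q_i}{1-\max_a\xi_a}.
\tag{2.6}
$$

The function $X$ has degree one in the collection of all $\ell_i$, and by (ii) it is positive unless they all vanish. It is therefore a radial coordinate. In terms of it, $\prod_i[d\ell_i]$ is $X^{H-1}dX$ times a measure on rays, where $H=(d-2)(n-m)$.

Eq. (2.6) preserves rays and sends $X\in[0,\infty)$ to $X/(1+X)\in[0,1)$. It is a bijection onto the region in eq. (2.5), with Jacobian $(1+X)^{-H-1}$. Also $1-\xi_a=c_a/(1+X)$ and $\hat z=z/(1+X)$. The total power of $1+X$ is
$$-H-1-(d-3)m+(d-2)n=m-1 .$$
This proves eq. (1.2). The inverse of eq. (1.3) is given by eqs. (2.3) and (2.6), with $\hat q_i=\Lambda_K^{-1}p_i$. Both directions take $O(nm)$ operations.

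### 2.1 Relation to the two-jet variables

For $m=2$ we have $x_1=y_2/y_{12}$ and $x_2=y_1/y_{12}$. A longitudinal boost and a rescaling bring $q_1,q_2$ to the fixed values used in [2], and the Grassmannian coordinates of that paper are
$$u_i^2=x_2(\ell_i)/c_2,\qquad v_i^2=x_1(\ell_i)/c_1 .$$

As a check of the normalisation, take $n=3$ and $d=4$. Then $[d\hat q_3]=d\xi_1d\xi_2/16\pi^2$ after the azimuthal integral, and $\hat z^2=1-\xi_1\xi_2$. Eq. (2.5) gives the known ratio of volumes,

$$
\frac{\Phi_3}{\Phi_2}=\frac1{16\pi^2}\int_0^1\!d\xi_1d\xi_2\,\frac{(1-\xi_1)(1-\xi_2)}{(1-\xi_1\xi_2)^3}=\frac1{32\pi^2}\sum_{j\ge0}\frac1{(j+1)(j+2)}=\frac1{32\pi^2}.
$$

In [2] the tagged pair is the one with the largest $s_{ij}=2p_i\cdot p_j$. Consider a three-particle event in which $s_{12}$ is largest and $s_{23}>s_{12}/2$. Splitting particle 1 into two equal collinear halves makes $s_{23}$ largest, and so changes the Born axis. This is harmless for rotationally invariant two-jet observables. It matters whenever the observable depends on the Born point, and we therefore replace the rule in Sec. 3.2.

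## 3 IR limits and the projection

### 3.1 Mandelstam variables and Born-like limits

For $a,b\le m$ and $i,j>m$, eq. (1.3) gives

$$
s_{ab}=\frac{2c_ac_b\,k_a\cdot k_b}{z^2},\qquad s_{ai}=\frac{2c_a\,k_a\cdot\ell_i}{z^2},\qquad s_{ij}=\frac{2\,\ell_i\cdot\ell_j}{z^2},
\tag{3.1}
$$

with $c_a\ge1$ and $z\ge1$. At fixed $k$ and finite $\ell$, the recoil neither creates nor moves a singularity. The event is Born-like exactly when each $\ell_i$ lies on one of the $m$ fixed rays through the $k_a$.

These rays can be made coordinate hypersurfaces, separately for each emission. Let $\mathbf b_a$ be the direction of $\mathbf k_a$, and let $\boldsymbol\psi\perp\mathbf b_a$ be a unit vector. The direction $\mathbf b_a\cos\vartheta+\boldsymbol\psi\sin\vartheta$ is nearest to leg $a$ if and only if
$$(1-\mathbf b_a\cdot\mathbf b_c)\cos\vartheta\ge\boldsymbol\psi\cdot\mathbf b_c\,\sin\vartheta\qquad\text{for all }c\neq a .$$
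Up to boundaries, the light cone is therefore covered once by

$$
\ell=\omega\big(1,\ \mathbf b_a\cos\eta\vartheta_a+\boldsymbol\psi\sin\eta\vartheta_a\big),\qquad\cot\vartheta_a=\max_{c\ne a}\frac{\boldsymbol\psi\cdot\mathbf b_c}{1-\mathbf b_a\cdot\mathbf b_c},
\tag{3.2}
$$

with $1\le a\le m$, $0\le\omega<\infty$ and $0\le\eta\le1$. All limits of integration are constant. The Born-like configurations are those with $\omega_i\eta_i=0$ for every $i$.

Limits in which a tagged particle becomes soft, or two tagged particles become collinear, lie at infinite $\ell$ or at degenerate $k$. They are suppressed by the weights we define next, and eq. (1.7) includes them.

### 3.2 Weights in place of sectors

Put $\theta_{ij}=|\mathbf e_i-\mathbf e_j|$ and $\rho_{ij}=e_i\cdot e_j=\theta_{ij}^2/2$. For $S=(i_1,\dots,i_m)$, define

$$
w_S=E_{i_1}\prod_{a=2}^m\frac{E_{i_a}\min_{b<a}\rho_{i_ai_b}}{T_{a-1}},\qquad T_a=\sum_iE_i\min_{b\le a}\rho_{i\,i_b}.
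\tag{3.3}
$$

Summing over $i_m,i_{m-1},\dots,i_1$ in turn gives $\sum_Sw_S=1$. The denominators are positive if the event has at least $m$ distinct directions. For events with fewer we set $\Pi O=O$. Each $w_S$ is positive almost everywhere, so no generated point is vetoed. Momentum conservation gives $T_1=1$. In particular, for $m=2$ the unordered pair $\{i,j\}$ has weight $s_{ij}$.

Apart from the $T_a$, each tagged energy appears exactly once in $w_S$. The sum over $S$ is therefore an integral over the energy flow:

$$
\begin{gathered}
\Pi O=\int\prod_{a=1}^md\mu(\mathbf e_a)\ W\,O(k),\qquad W=\prod_{a=2}^m\frac{\min_{b<a}\rho_{ab}}{T_{a-1}},\\
T_a=\int d\mu(\mathbf e)\min_{b\le a}e\cdot e_b,\qquad\kappa_a=e_a\int d\mu(\mathbf e)\,x_a(e;e_1,\dots,e_m),
\end{gathered}
\tag{3.4}
$$

with $k_a=\Lambda_K^{-1}\kappa_a$. Only $\mu$ appears. Hence $\Pi O$ is unchanged by permutations, collinear splittings and zero-energy emissions, however many there are and whether or not the event is Born-like. If there are exactly $m$ directions, property (iii) gives $K=P$ and $\Pi O=O$. The construction also commutes with rotations.

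### 3.3 The distance to the Born point

Fix $S$ with $w_S>0$ and relabel it $(1,\dots,m)$. We first prove that

$$
D(p,k_S)\le42\sqrt m\,\gamma\,t,\qquad\gamma=\sqrt{2/\rho_{12}},\qquad t=\sum_iE_i\min_{a\le m}\theta_{ia}.
\tag{3.5}
$$

Take a test function $f$ from eq. (1.6), and shift it by a constant so that $|f|\le1$. Define $\varphi(Ee)=Ef(\mathbf e)$ and $\|V\|=|V^0|+|\mathbf V|$. Since $|\mathbf q-\mathbf q'|^2=(E-E')^2+EE'|\mathbf e-\mathbf e'|^2$,

$$
|\varphi(q)-\varphi(q')|\le|E-E'|+\min(E,E')\,|\mathbf e-\mathbf e'|\le\|q-q'\| .
\tag{3.6}
$$

We call the rest frame of $e_1+e_2$ the 1-2 frame. Its Lorentz factor is $\gamma$, so a vector that is purely spatial there, with length $\delta$, has $\|V\|\le2\gamma\delta$.

*The sharing as a mixture.* A particle parallel to a tagged one is given wholly to that leg and causes no error. Let $q$ be any other particle, and form $y_a,y_{ab}$ with the tagged $p_a$. For $b=2,\dots,m$, put
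$$h_b=\min\Big(\frac{y_1}{y_{1b}},\frac{y_2}{y_{2b}}\Big),\qquad\delta_b^2=2h_by_b,$$
where $h_2=y_1/y_{12}$. Decompose

$$
q=A_b+B_b+\Delta_b,\qquad A_b=h_bp_b,\qquad B_b=\frac{y_2-h_by_{2b}}{y_{12}}\,p_1+\frac{y_1-h_by_{1b}}{y_{12}}\,p_2 .
\tag{3.7}
$$

One coefficient in $B_b$ vanishes and the other is non-negative, so $B_b$ is null. The remainder $\Delta_b$ is orthogonal to $p_1$ and $p_2$, and $\Delta_b^2=(q-A_b)^2=-\delta_b^2$.

Now $N=2y_1y_2\sum_{b\ge2}\delta_b^{-2}$. The partial fractions $g_b=\delta_b^{-2}/\sum_c\delta_c^{-2}$ therefore satisfy $g_bh_b=x_b$ for $b\ge3$. Comparing the coefficients of $p_1$ and $p_2$ as well, we obtain

$$
\sum_ax_a(q)\,p_a=\sum_bg_b(A_b+B_b),\qquad\sum_bg_b\delta_b\le\Big(\sum_bg_b\delta_b^2\Big)^{1/2}\le\sqrt m\,\min_b\delta_b .
\tag{3.8}
$$

Let $R$ be the sum of $\sum_bg_b\delta_b$ over all such particles $q$.

*The error from sharing.* In the 1-2 frame $\Delta_b$ has no energy, so $A_b$ and $B_b$ carry fractions $\lambda$ and $1-\lambda$ of the energy of $q$. The vector $U=\lambda q-A_b$ is purely spatial there, with $U^2=-\lambda\delta_b^2$. The vector $(1-\lambda)q-B_b=\Delta_b-U$ is also purely spatial, with length at most $2\delta_b$. Eq. (3.6) then gives
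$$|\varphi(q)-\varphi(A_b)-\varphi(B_b)|\le6\gamma\delta_b .$$
Using eq. (3.8) and the homogeneity of $\varphi$, we conclude that $|\sum_i\varphi(p_i)-\sum_a\varphi(\kappa_a)|\le6\gamma R$.

*The error from recoil.* The vector $P-K$ is the sum of $\sum_bg_b\Delta_b$ over particles, so $\|K-P\|\le2\gamma R$. The matrix $\Lambda_K$ is symmetric. Its eigenvalues are $K^0\pm|\mathbf K|$ and their geometric mean, all within $\|K-P\|$ of one. The Euclidean norm of $k_a$ is $\sqrt2\,k_a^0$, and $\|\cdot\|$ is at most $\sqrt2$ times the Euclidean norm. Hence $\|\kappa_a-k_a\|\le2\|K-P\|\,k_a^0$, and these terms sum to at most $4\gamma R$. The two errors together give

$$
D(p,k_S)\le10\,\gamma R .
\tag{3.9}
$$

*The size of $R$.* Let $q$ have energy $E$ and distance $\theta_b$ from the direction of leg $b$. From $h_b\le y_1/y_{1b}$ we have
$$\delta_b\le E\,\theta_b\theta_1/\theta_{1b}\qquad(b\ge2).$$
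Let $a$ be the leg nearest to $q$, and put $\Theta=\max_b\theta_{1b}\le2$. There are two cases.

- If $\theta_{1a}\ge\theta_a$, then $a\ge2$ and $\theta_1\le2\theta_{1a}$, so $\delta_a\le2E\theta_a$.
- If $\theta_{1a}<\theta_a$, then $\theta_1\le2\theta_a$, and the leg $b$ with $\theta_{1b}=\Theta$ has $\delta_b\le4E\theta_a/\Theta$.

In both cases $\min_b\delta_b\le4E\theta_a/\Theta$, so $R\le4\sqrt m\,t/\Theta$. Momentum conservation bounds $\Theta$ from below:
$$1=\tfrac12\sum_iE_i\theta_{i1}^2\le\sum_iE_i\theta_{i1}\le t+\Theta .$$
If $t\le1/21$, then $\Theta\ge20/21$ and eq. (3.9) gives eq. (3.5). If $t>1/21$, eq. (3.5) follows from $D\le2$.

*The average over $S$.* We use the following theorem [14]. From a finite collection of points in Euclidean space, choose one centre uniformly, and then $m-1$ more, each with probability proportional to the squared distance to the nearest centre already chosen. The expected sum of squared distances from the points to their nearest centres is at most $8(2+\ln m)$ times the minimum over all choices of $m$ centres.

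The theorem extends to rational weights by repeating points, and to real weights by continuity. For the points $\mathbf e_i$ with weights $E_i$, the probabilities are exactly eq. (3.3). Thus
$$\sum_Sw_ST_m\le8(2+\ln m)\,\tau_m .$$
By Cauchy–Schwarz, $t^2\le2T_m$. The first two tags are $(i,j)$ with probability $E_iE_j\rho_{ij}$, so $\sum_Sw_S\gamma^2\le2$. A second use of Cauchy–Schwarz gives
$$\sum_Sw_S\,\gamma t\le\sqrt{32(2+\ln m)\,\tau_m}.$$
Since $42\sqrt{32}<240$, eq. (1.7) follows.

No projection can achieve a higher power of $\tau_m$. Split one particle of a Born event into two equal parts at a small angle $\theta$, and restore momentum conservation with $\Lambda_Q^{-1}$. Then $\tau_m=O(\theta^2)$. Any $m$ directions miss one of the $m+1$ hard particles by at least a constant times $\theta$, so every Born event is at a distance at least of order $\theta$.

## 4 P2B subtraction for any number of jets

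Write the cross section as $\sigma[O]=\sum_n\frac1{n!}\int d\Phi_n\,M_nO$. Here $M_n$ is the flavour-summed squared amplitude, including loops, which is symmetric in the momenta. An IR regulator is understood. Let $O$ vanish near events with fewer than $m$ directions.

Insert $1=\sum_Sw_S$. The $n!/(n-m)!$ ordered choices of $S$ contribute equally, so with $w=w_{(1,\dots,m)}$, eq. (1.2) gives

$$
\sigma[O]=\int d\Phi_m(k)\left\{\sum_{n>m}\frac1{(n-m)!}\int\prod_{i>m}[d\ell_i]\,J\,w\,M_n\big[O(p)-O(k)\big]+O(k)\,\frac{d\sigma^{\rm incl}}{d\Phi_m}\right\},
\tag{4.1}
$$

where

$$
\frac{d\sigma^{\rm incl}}{d\Phi_m}=\sum_{n\ge m}\frac1{(n-m)!}\int\prod_{i>m}[d\ell_i]\,J\,w\,M_n .
\tag{4.2}
$$

Each multiplicity needs one parameterisation, and the counter-event is the Born point from which the event was generated.

The first term of eq. (4.1) is $\sigma[F]$, with $F=O-\Pi O$. This observable vanishes on all events with at most $m$ directions. At N$^r$LO it therefore needs only the $(m+1)$-jet calculation at N$^{r-1}$LO. The subtraction terms of that calculation must be evaluated with the full sum (1.5), because a single term of the sum is not collinear safe. The sum involves no further amplitudes.

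For $O$ with Lipschitz constant $L$, eq. (1.7) gives $|F|\le CL\sqrt{\tau_m}$, and eq. (1.8) shows that $F$ is Hölder continuous. The geometric mean of the two bounds is

$$
|F(p)-F(\tilde p)|\le CL\,D(p,\tilde p)^{\alpha/2}\,\big(\tau_m(p)+\tau_m(\tilde p)\big)^{1/4}.
\tag{4.3}
$$

Take $\tilde p$ to be a counter-event of the lower-order calculation. The difference is then power suppressed in the corresponding unresolved limit and in the Born-like limit simultaneously. Since $\tau_m\le\tau_{m-1}$, it is also suppressed near configurations with fewer jets, without any damping function.

### 4.1 Example: oriented two-jet production

Consider $e^+e^-\to2$ jets with an observable that depends on the beam axis. P2B now needs the inclusive distribution of the Born axis $\mathbf b$, which depends on the projection. For our projection it is a known quantity.

With the pair $(i,j)$ tagged, eq. (3.4) gives $\kappa_1=e_i/\rho_{ij}$ and $\kappa_2=e_j/\rho_{ij}$. Their difference is purely spatial and orthogonal to $\mathbf K$, so $\Lambda_K^{-1}$ preserves its direction. Hence $\mathbf b=(\mathbf e_i-\mathbf e_j)/\theta_{ij}$, with weight $w_{ij}=E_iE_j\theta_{ij}^2/2$. Using $\sum_iE_i=1$ and $\sum_iE_i\mathbf e_i=0$, we find

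$$
\sum_{i,j}w_{ij}\,\mathbf b=0,\qquad\sum_{i,j}w_{ij}\,\mathbf b\otimes\mathbf b=\frac12\sum_{i,j}E_iE_j(\mathbf e_i-\mathbf e_j)^{\otimes2}=\sum_iE_i\,\mathbf e_i\otimes\mathbf e_i .
\tag{4.4}
$$

In every event, the Born axis and the energy flow thus have the same moments up to degree two.

For production by a spin-one current, the inclusive distribution of either is the lepton tensor contracted with a rotation-covariant rank-two tensor built from one unit vector. Both are therefore polynomials of degree at most two. Their difference is orthogonal to all such polynomials, so it vanishes. The inclusive term is the one-point energy correlator, at each multiplicity and each order. For unpolarised beams in four dimensions,

$$
\frac{d\sigma^{\rm incl}}{d\cos\vartheta}=\frac38(1+\cos^2\vartheta)\,\sigma_T+\frac34\sin^2\vartheta\ \sigma_L ,
\tag{4.5}
$$

where $\vartheta$ is the angle between $\mathbf b$ and the beam. The constants $\sigma_T$ and $\sigma_L$ are the usual energy-weighted transverse and longitudinal cross sections of single-inclusive annihilation [18, 19]. No new inclusive calculation is required.

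## 5 Discussion

Eqs. (1.2)–(1.4) extend independently parameterised momenta from two jets to any number, with the Born-like singularities still on coordinate hypersurfaces. The weights (3.3) remove the sector veto and make the projection IR safe at every multiplicity. It approaches the identity with the best possible power of $\tau_m$, and it is continuous, which no single-valued projection can be.

These results are kinematic. Eq. (4.3) supplies a power suppression against singularities that are logarithmic; that QCD singularities are of this kind at all orders is the standard assumption, which we do not prove. The bounds apply to flavour-blind Lipschitz observables, so they cover smeared histogram bins but not sharp ones. For $m\ge3$ the inclusive term (4.2) still has to be computed, for instance by slicing or by matching to a factorisation theorem as in [6, 20]. We have not optimised the constants or tested the numerical efficiency.

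Legs 1 and 2 enter eq. (1.4) much as the beams of a hadron collider would. This suggests an extension to incoming partons, which we leave open, along with massive final states.

## A Hölder continuity of the projection

Below, $C$ and $\nu$ denote positive constants that depend only on $m$. Set $L=1$, and shift $O$ so that $|O|\le1$. We compare the integrand of eq. (3.4) at two points $(\mathbf e_1,\dots,\mathbf e_m,\mu)$ and $(\mathbf e'_1,\dots,\mathbf e'_m,\mu')$, whose distance is
$$s=\sum_a|\mathbf e_a-\mathbf e'_a|+D(\mu,\mu') .$$
Let $\varrho=\min_{a<b}\rho_{ab}$.

*Separated tags.* Fix $0<\zeta\le1$ and restrict to $\varrho\ge\zeta$. Call a function *tame* if its supremum and its Lipschitz constant on this set are at most $C\zeta^{-\nu}$. Sums, products and maxima of tame functions are tame. So are the reciprocal and the square root of a tame function bounded below by $\zeta^\nu/C$. By eq. (1.6), so is the $\mu$-integral of a function that is tame in one further direction $\mathbf e$.

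Evaluate eq. (1.4) on vectors of unit energy, so that $y_a=\rho_a\equiv e\cdot e_a$. Since $\rho_{ab}\le2\rho_a+2\rho_b$, at most one $\rho_a$ is below $\zeta/4$. If this happens for some $b\ge3$, the term of $\widetilde N$ with index $b$ is at least $(\zeta/4)^{m-1}$. Otherwise the term $\rho_{12}\prod_{b\ge3}\rho_b$ is. Hence the $x_a$, the $\kappa_a$ and $K$ are tame.

Next we bound $K^2$ from below. Fix $a$, and let $b$ be the leg nearest to $\mathbf e$ among those other than $a$. For $c\ne a,b$ we have $\zeta\le\rho_{bc}\le4\rho_c$. Eq. (2.2) and $\widetilde N\le C$ then give $x_b\ge\rho_a\zeta^{m-2}/C$, and so
$$\sum_cx_c\,\rho_{ac}\ge\rho_a\,\zeta^{m-1}/C .$$
Integrating, with $\int\rho_a\,d\mu=1$, gives $K\cdot e_a\ge\zeta^{m-1}/C$. Also $2K^0\ge K\cdot e_1=1$ by eq. (2.2). Therefore
$$K^2=\sum_a\kappa_a^0\,K\cdot e_a\ge\zeta^{m-1}/C .$$
By eq. (2.1) the $k_a$ are tame, and eq. (3.6) gives

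$$
D(k,k')\le\sum_a\|k_a-k'_a\|\le C\zeta^{-\nu}s\qquad\text{if }\varrho,\varrho'\ge\zeta .
\tag{A.1}
$$

*General events.* We may assume $0<\epsilon\equiv D(\mu,\mu')\le1$. With $\nu$ as in eq. (A.1), choose $\zeta=\epsilon^{1/(\nu+1)}$ and $\chi=\zeta^{1/(2m)}$, so that $\epsilon\le\chi\le1$. The functions $\tau_m$ and $T_a$ have Lipschitz constant one.

If either event has $\tau_m\le\chi$, then both have $\tau_m\le2\chi$. Eq. (1.7) gives
$$|\Pi O(\mu)-\Pi O(\mu')|\le\epsilon+C\sqrt\chi .$$

Otherwise $T_a\ge\tau_m>\chi$ for both events and all tagged directions. It follows that $W\le C\chi^{-m}\varrho$ and $|W-W'|\le C\chi^{-m}s$. If $\varrho$ or $\varrho'$ is below $\zeta$, then $\min(W,W')\le C\chi^{-m}\zeta$. If neither is, eq. (A.1) applies. In both cases

$$
|WO(k)-W'O(k')|\le|W-W'|+\min(W,W')\,|O(k)-O(k')|\le C\chi^{-m}(\zeta+\zeta^{-\nu}s).
$$

Integrate each pair $(\mathbf e_a,\mathbf e'_a)$ against an optimal transport plan from $\mu$ to $\mu'$. The mean of $s$ is $(m+1)\epsilon$, so
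$$|\Pi O(\mu)-\Pi O(\mu')|\le C\chi^{-m}\zeta=C\sqrt\zeta .$$
This proves eq. (1.8) with $\alpha=1/(4m(\nu+1))$.

## B No single-valued projection is continuous

Let $\mathcal E_j$ be the set of energy flows with total momentum $P$ and exactly $j$ directions, with the metric $D$. We show that no continuous map $\pi:\mathcal E_m\cup\mathcal E_{m+1}\to\mathcal E_m$ is the identity on $\mathcal E_m$.

Convergence within $\mathcal E_m$ means convergence of the $m$ momenta up to relabelling. The space of labelled, non-degenerate Born points is therefore an $m!$-sheeted covering of $\mathcal E_m$. A loop that exchanges two particles lifts to an open path, so it is not contractible in $\mathcal E_m$.

For $0\le u\le1$ and $0\le\psi\le\pi$, take the pair
$$\big(1,\ \pm\sin\vartheta\cos\psi,\ \pm\sin\vartheta\sin\psi,\ \cos\vartheta\big),\qquad\vartheta=(1-u)\pi/4,$$
with any further components zero. Add $m-2$ fixed null momenta and $u$ times one more, all with distinct directions in the backward hemisphere. The total $Q$ is timelike and independent of $\psi$. Apply $\Lambda_Q^{-1}$ to every momentum.

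For each $u$, varying $\psi$ traces a closed loop of energy flows, and this loop depends continuously on $u$. At $u=0$ it lies in $\mathcal E_m$ and exchanges the pair. For $0<u<1$ it lies in $\mathcal E_{m+1}$. At $u=1$ the pair has merged, and the loop is a single point of $\mathcal E_m$. Applying the projection to this family would contract the exchange loop within $\mathcal E_m$, which is impossible.

## References

[1] M. Cacciari, F. A. Dreyer, A. Karlberg, G. P. Salam and G. Zanderighi, Phys. Rev. Lett. 115 (2015) 082002, arXiv:1506.02660.

[2] P. Cox and T. Melia, *Independently parameterised momenta variables and Monte Carlo IR subtraction*, arXiv:1809.09325.

[3] W. T. Giele, G. C. Stavenga and J. Winter, *A forward branching phase-space generator*, arXiv:1106.5045.

[4] W. T. Giele, *Improved partonic event generators at lepton colliders*, arXiv:1504.02137.

[5] T. M. Figy and W. T. Giele, *A forward branching phase space generator for hadron colliders*, arXiv:1806.09678.

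[6] W. He, X. Liu, Y. Liu and Z. Wang, *Infrared subtraction with artificial intelligence*, arXiv:2609.36007.

[7] V. Del Duca, N. Deutschmann and S. Lionetti, *Momentum mappings for subtractions at higher orders in QCD*, arXiv:1910.01024.

[8] D. A. Kosower, *Multiple singular emission in gauge theories*, hep-ph/0212097.

[9] X. Chen and M. Marcoli, *Phase-space sectors for ordered momentum mappings in local subtraction up to N³LO*, arXiv:2507.12537.

[10] P. T. Komiske, E. M. Metodiev and J. Thaler, *The metric space of collider events*, arXiv:1902.02346.

[11] I. W. Stewart, F. J. Tackmann and W. J. Waalewijn, *N-jettiness: an inclusive event shape to veto jets*, arXiv:1004.2489.

[12] R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. 40 (1986) 359.

[13] S. Jadach, B. F. L. Ward and Z. Was, Comput. Phys. Commun. 130 (2000) 260, hep-ph/9912214.

[14] D. Arthur and S. Vassilvitskii, *k-means++: the advantages of careful seeding*, Proc. 18th ACM-SIAM Symposium on Discrete Algorithms (2007) 1027.

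[15] C. L. Basham, L. S. Brown, S. D. Ellis and S. T. Love, Phys. Rev. Lett. 41 (1978) 1585.

[16] W. T. Giele and E. W. N. Glover, *Probabilistic jet algorithms*, hep-ph/9712355.

[17] P. T. Komiske, E. M. Metodiev and J. Thaler, *The hidden geometry of particle collisions*, arXiv:2004.04159.

[18] P. J. Rijken and W. L. van Neerven, *Higher order QCD corrections to the transverse and longitudinal fragmentation functions in electron-positron annihilation*, hep-ph/9609377.

[19] M. Riembau and M. Son, *Flow between extremal one-point energy correlators in QCD*, arXiv:2509.02669.

[20] J. Campbell, T. Neumann and G. Vita, *Projection-to-Born-improved subtractions at NNLO*, arXiv:2408.05265.
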